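\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof of a theorem of Perles and Sigron]{A short proof of the Perles--Sigron variation of Tverberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(d,r,k)$ be the least $n$ such that any $n$ points of $\R^d$ can be split into $r$ parts, every $k$ of which have intersecting convex hulls. According to a conjecture of Reay, $T(d,r,k)=(d+1)(r-1)+1$ whenever $2\le k\le r$. Perles and Sigron proved this for $k\ge\lfloor\frac{d+3}{2}\rfloor$. We give a short proof of their theorem. The same argument establishes the conjecture in the wider range $k\ge 2\sqrt{d+2}-2$, and recovers their second range $d<\frac{kr}{r-k}-1$.
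\end{abstract}

\maketitle

\section{Introduction}

By Radon's theorem, $d+2$ points of $\R^d$ can always be split into two sets with intersecting convex hulls. Tverberg \cite{T} found the number of points that is needed for $r$ sets.

\begin{thm}[Tverberg, 1966]\label{thm:tverberg}
Every list of at least $T(d,r)=(d+1)(r-1)+1$ points of $\R^d$ has a partition into $r$ parts whose convex hulls share a point.
\end{thm}

(A list may contain repetitions; it is the indices that are partitioned.) Several proofs, and many variants, are described in the survey \cite{BS}.

Let $2\le k\le r$. Call a partition into $r$ parts \textbf{good} if the convex hulls of any $k$ parts share a point, and let $T(d,r,k)$ be the least $n$ for which every list of $n$ points of $\R^d$ has a good partition. Theorem~\ref{thm:tverberg} gives $T(d,r,k)\le T(d,r)$. For $k>d$, Helly's theorem shows that all $r$ convex hulls of a good partition share a point, so that nothing has been relaxed. Reay \cite{Re} proved that $T(2,r,2)=T(2,r)$, and proposed that the relaxation never saves a point.

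\begin{conjecture}[Reay]
If $2\le k\le r$, then $T(d,r,k)=T(d,r)$.
\end{conjecture}

Our aim is a simple proof of the main theorem of Perles and Sigron \cite{PS}.

\begin{thm}[Perles and Sigron]\label{thm:main}
If $d\ge2$ and $\lfloor\frac{d+3}{2}\rfloor\le k\le r$, then
\[T(d,r,k)=T(d,r)=(d+1)(r-1)+1.\]
\end{thm}

The proof produces a sequence of inequalities, of which Theorem~\ref{thm:main} needs only the beginning. The remaining ones give two more results, each in a few lines. The first appears to be new.

\begin{thm}\label{thm:sqrt}
If $2\le k\le r$ and $k\ge2\sqrt{d+2}-2$, then $T(d,r,k)=T(d,r)$.
\end{thm}

The second was obtained in \cite{PS} by a separate argument.

\begin{thm}[Perles and Sigron]\label{thm:second}
If $2\le k<r$ and $d<\frac{kr}{r-k}-1$, then $T(d,r,k)=T(d,r)$.
\end{thm}

To compare the ranges, fix $k$. Theorem~\ref{thm:main} covers $d+2\le 2k$, and Theorem~\ref{thm:sqrt} covers $d+2\le 2k+\frac14(k-2)^2$. The first gain occurs at $k=4$, $d=7$. For $d=1000$ the condition $k\ge501$ becomes $k\ge62$. Asada et al.\ \cite{A} have given general lower bounds for $T(d,r,k)$, but we know of no earlier proof of Theorem~\ref{thm:main} other than the original one.

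Three ideas below are taken from \cite{PS}: to place $r-1$ points on each of $d+1$ positively spanning rays, to select parts by averaging, and to dispose of a ray by calling in a part that misses it. We make two changes.

First, the points on each ray form a steep geometric progression. (The original proof of Theorem~\ref{thm:main} allows arbitrary positions, but the theorem calls for just one example.) A look at a single coordinate then replaces the five propositions of \cite{PS} on representations, supports and separation. Rapidly growing coordinates are a familiar tool in this area; see \cite{BMN,BLN}.

Second, we count \emph{chains} of points on a common ray, rather than the rays themselves. Parts that meet a ray several times, which cause most of the bookkeeping in \cite{PS}, then need no separate treatment. Our lower bound for the number of chains is modelled on Dushnik's argument \cite{D} for families of linear orders in which each of any $k$ elements precedes the other $k-1$ in some order.

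\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $d\ge1$ and $2\le k\le r$. Take a basis $p_1,\dots,p_d$ of $\R^d$ and put $p_0=-(p_1+\dots+p_d)$. These $d+1$ vectors play symmetric roles: their sum is zero, and any $d$ of them form a basis. By a \textbf{ray} we mean one of the sets $R_i=\{\lambda p_i:\lambda>0\}$. Of two points on a ray, the one farther from the origin is \textbf{higher}. With $M=T(d,r)$, define
\[X=\{M^tp_i:\ 0\le i\le d,\ 1\le t\le r-1\}.\]
Then $|X|=M-1$. A good partition stays good when points are added to its parts. Hence, by Theorem~\ref{thm:tverberg}, we have $T(d,r,k)=T(d,r)$ whenever $X$ has no good partition.

\emph{Suppose, then, that $X$ has a good partition, and fix one.} We shall see what this forces on $d$, $r$ and $k$. Note that every ray is missed by some part, since it carries only $r-1$ points of $X$.

A \textbf{chain} of a family $\F$ of parts consists of a ray $R$ together with a choice of one point of $C\cap R$ for each $C\in\F$. Let $N(\F)$ be the number of chains of $\F$. In particular, $N(\emptyset)=d+1$.

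\subsection{A property of the set $X$}

\begin{prop}\label{prop:point}
Suppose $A\subseteq X$ misses a ray, and $x\in\conv A$. Then there is a point $a\in A$ such that every $C\subseteq X$ with $x\in\conv C$ contains $a$ or a higher point of the same ray.
\end{prop}

\begin{proof}
Say $A$ misses $R_0$. In the basis $p_1,\dots,p_d$ the points of $A$ have non-negative coordinates. Write $x$ as a convex combination of these points. Since $|A|<M$, one of them, $a=hp_i$, has a coefficient greater than $1/M$. So the $i$-th coordinate of $x$ exceeds $h/M$, and the same must hold for some point of $C$. The only such points of $X$ are $a$ and the higher points of $R_i$.
\end{proof}

\subsection{Bounds for the number of chains}

\begin{prop}\label{prop:lower}
If $\F$ consists of $j$ parts, $1\le j\le k$, each of which misses a ray, then $N(\F)\ge j(k-j+1)$.
\end{prop}

\begin{proof}
It suffices to show that, for each $A\in\F$, more than $k-j$ chains of $\F$ have their lowest point in $A$. Suppose there are at most $k-j$ such chains. For each of them, add to $\F$ a part that misses its ray. The resulting family $\G$ has at most $k$ members, so their convex hulls share a point $x$.

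By Proposition~\ref{prop:point} there is a point $a\in A$, on a ray $R$, such that every other member of $\G$ has a higher point on $R$. In particular, $a$ is the lowest point of a chain of $\F$. But then we have put into $\G$ a part that misses $R$, a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
If $\F$ consists of $j$ parts, $0\le j<r$, and $N(\F)>0$, then some part $C\notin\F$ misses a ray and satisfies
\[N(\F\cup\{C\})\le\frac{r-j-1}{r-j}\,N(\F)<N(\F).\]
\end{prop}

\begin{proof}
A chain of $\F$ leaves $r-1-j$ points of $X$ unused on its ray, so it can be extended by one point in at most $r-1-j$ ways. Thus the $r-j$ numbers $N(\F\cup\{C\})$, $C\notin\F$, add up to at most $(r-1-j)N(\F)$. Choose $C$ for which this number is smallest; the inequality follows. If $C$ met every ray, then every chain of $\F$ would extend to $\F\cup\{C\}$, and $N$ could not decrease.
\end{proof}

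\subsection{Completion of the proof of Theorem \ref{thm:main}}

Start with the empty family and add $k$ parts, one at a time, by Proposition~\ref{prop:upper}. Let $N_j$ be the number of chains after $j$ steps. Each added part misses a ray, so Proposition~\ref{prop:lower} keeps $N_j$ positive and the process can continue. We obtain
\begin{equation}\label{eq:main}
d+1=N_0>N_1>\dots>N_k,\qquad N_j\ge j(k-j+1)\quad(1\le j\le k).
\end{equation}
In particular $d-1\ge N_2\ge2(k-1)$, that is, $k\le\frac{d+1}{2}$. Therefore $X$ has no good partition when $k\ge\lfloor\frac{d+3}{2}\rfloor$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:sqrt}}

Suppose again that $X$ has a good partition. By \eqref{eq:main}, $d+1-j\ge N_j\ge j(k-j+1)$ for $1\le j\le k$. The choice $j=\lfloor k/2\rfloor+1$ gives
\[d+1\ge j(k+2-j)=\left\lfloor\frac{(k+2)^2}{4}\right\rfloor>\frac{(k+2)^2}{4}-1.\]
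Hence $k<2\sqrt{d+2}-2$, contrary to the hypothesis.\qed

\begin{rmk}\label{rmk:limit}
For examples of this kind, $\sqrt d$ is the right order of magnitude: if $r>k$ and $d+1\ge k(k+1)$, then \emph{every} set consisting of $r-1$ points on each ray has a good partition $C_1,\dots,C_r$.

To see this, choose $k+1$ disjoint groups of $k$ rays. The $k$ lowest points of each ray in the $m$-th group make up $k^2=T(k,k)$ points in a $k$-dimensional space. By Theorem~\ref{thm:tverberg} they split into $k$ sets whose convex hulls share a point $x_m$. Give one of these sets to each $C_l$ with $l\le k+1$, $l\ne m$. For $k<t<r$, let $C_{t+1}$ consist of the $t$-th lowest point of every ray. Its convex hull contains the origin, hence all lower points, hence every $x_m$. Put any unused points into $C_1$. Now $x_m\in\conv C_l$ for all $l\ne m$, and any $k$ parts omit one of $C_1,\dots,C_{k+1}$.
\end{rmk}

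\section{Proof of Theorem \ref{thm:second}}

If $X$ has a good partition, then \eqref{eq:main} and the factors in Proposition~\ref{prop:upper} give
\[k\le N_k\le(d+1)\cdot\frac{r-1}{r}\cdot\frac{r-2}{r-1}\cdots\frac{r-k}{r-k+1}=(d+1)\,\frac{r-k}{r}.\]
Hence $d\ge\frac{kr}{r-k}-1$, contrary to the hypothesis.\qed

\section{Conclusion}

One set $X$ and one count account for both general ranges of \cite{PS}, and lower the threshold for $k$ from about $d/2$ to about $2\sqrt d$. Perles and Sigron also settle two isolated cases, $(d,r,k)=(3,4,2)$ and $(5,3,2)$, by moving a few points off their rays; those separate results are not reproved here.

Reay's conjecture itself is left open. By Remark~\ref{rmk:limit}, no placement of $r-1$ points on each of the $d+1$ rays can improve the threshold of Theorem~\ref{thm:sqrt} by more than a factor of about $2$. Smaller values of $k$ would require a different example.

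\end{document}
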